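\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Lp}{\mathcal L_\psi}
\newcommand{\K}{\mathcal K}
\newcommand{\Hyp}{\mathrm{Hyp}_\psi}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\rk}{\mathrm{rank}\,}

\begin{document}

\title{The monodromy of $\ell$-adic GKZ hypergeometric sheaves\\ in every characteristic $p\geq5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
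\maketitle

\begin{abstract}
Fu proved that the $\ell$-adic GKZ hypergeometric sheaf is irreducible under the non-resonance condition. For untwisted exponential sums whose Newton polytope has the origin in its interior, we strengthen this to a determination of the connected geometric monodromy group. If the set of exponents is indecomposable and $p\geq5$, the group is the full special linear, symplectic or orthogonal group, and two parities decide which. Nondegenerate Laurent polynomials need not exist. The bound $p\geq5$ is sharp. For $p=2,3$ we obtain the same answer whenever the exponents contain a simplex around the origin which is not of one of four exceptional types.
\end{abstract}

\section*{Introduction}

Fix a finite field $k$ of characteristic $p$, a prime $\ell\neq p$ and a nontrivial character $\psi:k\to\Ql^\ast$. Let $A$ be an integer $(n\times N)$-matrix whose columns $w_1,\ldots,w_N$ are nonzero and generate $\Z^n$. Write $\Delta$ for the convex hull of $0,w_1,\ldots,w_N$, and put
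$$f(t)=\sum_{j=1}^Nx_jt^{w_j},\qquad \Hyp(x;\chi)=\sum_{t\in(k^\ast)^n}\chi(t)\psi(f(t)).$$
Up to sign, these sums are the Frobenius traces of the GKZ hypergeometric sheaf
$$\Hyp(\chi)=R\pi_{2!}(\K_\chi\otimes\Lp(f))[n+N].$$
Here $\pi_2:\T^n\times\A^N\to\A^N$ is the projection, and $\K_\chi$, $\Lp$ are the Kummer and Artin-Schreier sheaves. Let $\iota:\T^n\to\A^N$ be the map $t\mapsto(t^{w_j})_j$.

\begin{theorem}[Fu, {\cite[Theorems 0.3 and 0.5]{Fu}}]\label{fu}
The sheaf $\Hyp(\chi)$ is perverse, and is the Deligne-Fourier transform of $\iota_!\K_\chi[n]$. If $\chi$ is non-resonant, it is irreducible and pure of weight $n+N$.
\end{theorem}

\emph{From now on the origin is an interior point of $\Delta$.} Then $\iota$ is a closed immersion and every $\chi$ is non-resonant. On a dense open set $U\subset\T^N$ we have $\Hyp(1)=V[N]$, where $V$ is lisse of some rank $r$. Fu shows that $r=n!\,\mathrm{vol}(\Delta)$ if the generic $f$ is nondegenerate. For a given $p$ this can fail; see \cite{RL}. Let $G\subset\mathrm{GL}_r$ be the geometric monodromy group of $V$. Its identity component $G^\circ$ is semisimple \cite[1.3.9]{D}. Theorem \ref{fu} says that $G$ is irreducible. In the basic example $G$ is known completely.

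\begin{theorem}[Katz, {\cite[11.1]{K1}}]\label{katz}
Let $f=x_1t_1+\cdots+x_nt_n+x_{n+1}/(t_1\cdots t_n)$. If $n$ is odd, $G=\mathrm{Sp}_{n+1}$. If $n$ is even, $G=\mathrm{SL}_{n+1}$ for odd $p$ and $G=\mathrm{SO}_{n+1}$ for $p=2$, except that $G=G_2$ for $(p,n)=(2,6)$.
\end{theorem}

We extend this theorem to general $A$. Call $A$ \emph{even} if some homomorphism $\Z^n\to\Z/2$ takes every $w_j$ to $1$. Set
$$G(A,p)=\begin{cases}
\mathrm{SL}_r&\text{if $p$ is odd and $A$ is not even,}\\
\mathrm{Sp}_r&\text{otherwise, if $n$ is odd,}\\
\mathrm{SO}_r&\text{otherwise, if $n$ is even.}
\end{cases}$$
Call $A$ \emph{indecomposable} if its columns cannot be split into two nonempty sets spanning complementary subspaces. In general $V$ is the external tensor product of the sheaves attached to the indecomposable parts of $A$, so this condition costs nothing.

A \emph{simplex} of $A$ is a set of $n+1$ columns whose convex hull has the origin in its interior. These satisfy a unique relation $\sum a_jw_j=0$ with positive integers $a_j$ having no common factor. The \emph{type} of the simplex is the unordered list of the prime-to-$p$ parts of the $a_j$. The following four types are called \emph{exceptional}:
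$$p=2:\quad(1,1,1,1,1,1,1),\quad(1,3,3),\quad(1,1,3,3);\qquad\quad p=3:\quad(1,1,2,2,2).$$

\begin{theorem}\label{main} ${}$

(i) For every $p$ and $A$, the group $G^\circ$ acts irreducibly on $V$.

(ii) If $p\geq5$ and $A$ is indecomposable, then $G^\circ=G(A,p)$.

(iii) For every $p$, if $A$ has a simplex of non-exceptional type, then $G^\circ=G(A,p)$.

(iv) If $A$ is itself an exceptional simplex, then $G^\circ\neq G(A,p)$. In the order listed, the Lie algebra of $G$ is $\g_2$, $\g_2$, $\fsl_2^3$, $\fsl_3$, and $r=7,7,8,8$.
\end{theorem}

The bound in (ii) is independent of $A$, and by (iv) it is optimal. Irreducibility gives only the second moment of the sums. We now get the higher ones.

\begin{corollary}
Assume (ii) or (iii) applies, and let $1\leq b<r/2$. As $k'$ runs over the finite extensions of $k$, the mean of $|\Hyp(x;1)|^{2b}/|k'|^{nb}$ over $x\in U(k')$ tends to $b!$ if $G(A,p)=\mathrm{SL}_r$, and to $1\cdot3\cdots(2b-1)$ otherwise.
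\end{corollary}

\begin{proof}
By the trace formula and \cite[3.3.1]{D}, the mean is the trace of Frobenius on the $G$-invariants of $(V\otimes V^\vee)^{\otimes b}$, up to $o(1)$. These invariants are spanned by the classical contractions, which Frobenius fixes. There are $b!$, respectively $1\cdot3\cdots(2b-1)$, of them, and they are independent.
\end{proof}

For $N=n+1$ the sheaf $V$ comes from a Kloosterman sheaf with characters. Katz treats these in \cite[8.11]{K2} when $p$ is large compared with the rank. Katz and Tiep \cite{KT} study hypergeometric sheaves and one-variable sums in small characteristic, and our results for $N=n+1$ or $n=1$ may overlap with theirs. In several variables, big monodromy has been obtained from fourth moments for sufficiently rich linear systems \cite{K4} and for particular families, most recently in \cite{E}. We know of no earlier determination for arbitrary sets of exponents. We do not treat $\chi\neq1$, polytopes with the origin on the boundary, or the matrices in characteristics $2$ and $3$ not covered by (iii) and (iv).

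The proof is an induction on $N$. When some coefficients $x_j$ tend to zero, the sheaf of a smaller matrix appears in $V$, along with a wild part that we do not compute. Its Frobenius slopes lie in too short an interval for the monodromy of the smaller matrix to act on it. In \S1 we set up these slope bounds and prove (i). Simplices are the subject of \S2, where the method is that of \cite[Chapter 11]{K1}. The degeneration is analysed in \S3, and \S4 completes the induction.

\section{Unit roots and duality}

We identify subsets $S\subset\{1,\ldots,N\}$ with families of columns. Call $S$ \emph{positive} if $\sum_{j\in S}c_jw_j=0$ for some $c_j>0$. Let $\Z S$ be the lattice generated by $S$, let $n_S$ be its rank and $\T_S$ the torus with character group $\Z S$, and put $f_S=\sum_{j\in S}x_jt^{w_j}$. Write $X$ for the group of geometric Kummer sheaves on $\Gm$, in additive notation.

For positive $S$ and $\chi\in\Z S\otimes X$, Theorem \ref{fu} gives a lisse sheaf $V_S(\chi)$ on an open subset of $\A^S$. It is geometrically irreducible and pure of weight $n_S$, and the GKZ sheaf is its intermediate extension. Its rank $r_S$ is independent of $\chi$ by \cite{I}, and nonzero by Lemma \ref{unit}. Put $V_S=V_S(0)$. Let $\g_S$ and $\g$ be the Lie algebras of the geometric monodromy groups of $V_S$ and $V$. We use three standard facts.

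\smallskip
(F1) For generic $x$, the map $H^\ast_c(\T_S,\K_\chi\otimes\Lp(f_S))\to H^\ast(\T_S,\K_\chi\otimes\Lp(f_S))$ is bijective. Indeed $\iota$ is finite and the two Fourier transforms agree \cite[1.3.1.1]{L}.

(F2) At a general point of $\A^S\subset\A^N$, the stalk $R\Gamma_c(\T^n,\Lp(f_S))$ of $\Hyp(1)[-n-N]$ is the sum of the $V_S(\chi)[-n_S]\otimes R\Gamma_c(\T^{n-n_S})$, over those $\chi$ which map to zero in $\Z^n\otimes X$. The same holds with a twist.

(F3) The pullback of $R^n\pi_{2!}\Lp(f)$ to a smooth curve has no punctual sections \cite{K3}.

\smallskip
Fix a valuation of $\Ql$ above $p$. The \emph{slope} of a Frobenius eigenvalue is its valuation, normalized so that the cardinality $q$ of the residue field has slope $1$. A Frobenius operator has \emph{level $d$} if its slopes lie in $[0,d]$ and the slope $0$ occurs at most once. A sheaf has level $d$ if this holds at all closed points.

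\begin{lemma}\label{unit}
For any Laurent polynomial $g$ in $d$ variables over a finite field, $H^d_c(\T^d,\Lp(g))$ has level $d$, and the slope $0$ occurs.
\end{lemma}

\begin{proof}
The groups $H^i_c$ vanish for $i<d$. By \cite[XXI 5.5.3]{SGA7} their slopes lie in $[i-d,d]$. Since $\psi\equiv1$ modulo the maximal ideal, the Euler product shows that the $L$-function is congruent to the zeta function of $\T^d$. Hence the reversed characteristic polynomial on $H^d_c$ is congruent to $1-T$.
\end{proof}

Let $\mathcal W$ be a lisse sheaf on a smooth variety over a finite field. A \emph{flag valuation} of the function field is a composite of divisorial valuations which has finite residue field. Let $\Phi$ be a Frobenius element of its decomposition group. An open subgroup of the inertia group acts unipotently on $\mathcal W$, and we call the logarithms of its elements \emph{monodromy operators}. They lie in the geometric Lie algebra and lower the slopes of $\Phi$ by one.

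\begin{lemma}\label{flag}
If all slopes of $\mathcal W$ are positive, so are those of $\Phi$. If $\mathcal W$ has level $d$, so has $\Phi$, and every monodromy operator $\nu$ satisfies $\nu^{d+1}=0$ and $\rk\nu^d\leq1$.
\end{lemma}

\begin{proof}
After passing to a finite cover, we may assume that the monodromy is pro-$\ell$. The graded nearby cycles along a divisor are then generically lisse. Their Frobenius eigenvalues are the local ones on transversal curves. By induction it suffices to treat an affine curve.

Suppose the slopes of $\mathcal W$ are nonnegative (resp.\ positive). Then its $L$-function is integral (resp.\ congruent to $1$). As $H^2_c$ has positive slopes, $H^1_c$ has nonnegative (resp.\ positive) slopes. The inertia invariants at a missing point embed in $H^1_c$ modulo $H^0$, so they have the same property. The remaining local eigenvalues are obtained from these by multiplying by positive powers of $q$. To deduce the assertion on levels, apply this to $\mathcal W$, $\Lambda^2\mathcal W$ and $\mathcal W^\vee(-d)$.
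\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
The arithmetic fundamental group permutes the $G^\circ$-isotypic components of $V$ transitively. If there were several, some element would fix none. By Chebotarev's theorem some Frobenius would have trace zero, whereas all traces are units by Lemma \ref{unit}. So $V$ is isotypic. A power of any Frobenius is a scalar times an element of $G^\circ$ \cite[1.3.12]{D}. It has a simple eigenvalue, so the multiplicity is one.
\end{proof}

\begin{proposition}\label{dual}
If $p=2$ or $A$ is even, then $G$ preserves a nondegenerate $(-1)^n$-symmetric form on $V$. Otherwise $G^\circ$ preserves no nonzero bilinear form.
\end{proposition}

\begin{proof}
In the first case there is $\tau\in\T^n(k)$ with $\tau^2=1$ and $f(\tau t)=-f(t)$. The form $u\cup\tau^\ast v$ is $(-1)^n$-symmetric, and it is nondegenerate by (F1).

Let $p$ be odd and suppose $G^\circ$ preserves a nonzero form. It is unique up to a scalar, so $V^\vee(-n)\cong V\otimes\varepsilon$ for a character $\varepsilon$ of the arithmetic fundamental group. Let $x\in U(k')$ and let $\theta\in\Z[\zeta_p]$ be the trace of $\mathrm{Frob}_x$ on $V$. For large $k'$ we have $\sum_tf(t)=0$ in $k'$, because no $w_j$ is zero. Expanding $\psi$ to first order gives $\theta\equiv1$ modulo $(\zeta_p-1)^2$.

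The number $\varepsilon(\mathrm{Frob}_x)=\bar\theta/\theta$ has all its archimedean absolute values equal to $1$. It is a unit at $p$. It is a unit elsewhere because $\varepsilon^r=(\det V)^{-2}(-nr)$. So it is a root of unity, and the congruence forces it to be $1$. Thus $V\cong V^\vee(-n)\cong[-1]^\ast V$. By Fourier inversion $\iota(\T^n)$ is stable under $-1$, which means that $A$ is even.
\end{proof}

Call $\g$ \emph{standard} if it is $\fsl(V)$, or $\fsp(V)$ or $\fso(V)$ for some form. By Proposition \ref{dual}, $G^\circ=G(A,p)$ as soon as $\g$ is standard.

\section{Simplices and Kloosterman sheaves}

For positive integers $a=(a_j)$, let $\Kl_a$ be the sheaf on $\Gm$ attached to the sums $\sum_{\prod u_j^{a_j}=z}\psi(\sum u_j)$. Let $B(a)$ be the multiset $\coprod_j\{\beta\in X\mid a_j\beta=0\}$. Its cardinality is the sum of the prime-to-$p$ parts of the $a_j$. Up to a translation and a constant twist, $\Kl_a$ is the multiplicative convolution of the sheaves $\Lp\otimes\K_\beta$, $\beta\in B(a)$ \cite[5.6.2]{K1}. At $\infty$ all its breaks are $1/|B(a)|$. At $0$ it is tame, with one Jordan block for each $\beta$, of size the multiplicity of $\beta$ \cite[4.1.1, 7.4.1]{K1}. If $A$ is a simplex with relation $a$, then $V$ is the pullback of $\Kl_a$ by $z=\prod x_j^{a_j}$.

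\begin{proposition}\label{base}
If $A$ is a simplex, then $\g$ is standard, or $A$ is exceptional and $\g$ is as in Theorem \ref{main} (iv).
\end{proposition}

\begin{proof}
Let $\fa=\g_1^c$ be a minimal $G$-stable ideal of $\g$, with $\g_1$ simple. It acts on $V$ by a multiple of $W^{\otimes c}$, with $W$ irreducible of dimension $u$. View $\fa$ as a sheaf on $\Gm$. It has no invariants or coinvariants, so its middle extension to $\mathbb P^1$ has Euler characteristic at most zero. Hence
\begin{equation}\label{euler}
\dim\fa^{I_0}\leq\Sw_\infty(\fa)\leq(\dim\fa)/r.
\end{equation}
Let $\gamma$ generate the monodromy at $0$. Each cycle of $\gamma$ on the simple factors contributes at least $\rk\g_1^\sigma$ to $\dim\fa^{I_0}$, for a diagram automorphism $\sigma$ fixing $W$. So $u^c\leq r\leq cb$, where $b=\dim\g_1/\rk\g_1^\sigma$.

For $\sigma=1$, the number $b$ is the Coxeter number plus one. For $\sigma\neq1$ we have $b\leq2l+4$ in type $A_l$, $b<2l+2$ in type $D_l$ (except that $b=14$ for triality), and $b<20$ in type $E_6$. Compare this with the dimensions of the smallest $\sigma$-invariant representations. We find that $W$ is standard, the $7$-dimensional representation of $\g_2$, or the adjoint representation of $\fsl_3$ with $\sigma\neq1$. We also find that $r=u^c$, and that $c=1$ unless $u=2$ and $c\leq3$. Three non-standard cases remain.

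\emph{Case 1.} $\g=\g_2$. Here $r=7$ is odd, so $p=2$ by Proposition \ref{dual}. The types $(1,1,5)$ and $(1,1,1,1,3)$ give Jordan blocks $(3,1^4)$ and $(5,1^2)$ at $0$, which do not occur in $\g_2$. The other two possible types are exceptional.

\emph{Case 2.} $\g=\fsl_2^3$. By (\ref{euler}), $\gamma$ permutes the factors cyclically and its unipotent part is regular. The blocks are $(4,2,2)$, so the type is $(1,1,3,3)$ and $p\neq3$.

\emph{Case 3.} $\g=\fsl_3$. The blocks are $(5,3)$ or $(3,2,2,1)$. The latter gives the type $(2,3,3)$, for which the two blocks of size $2$ have eigenvalues $\zeta_3^{\pm1}$. An outer automorphism has opposite eigenvalues on these blocks. So the type is $(1,1,2,2,2)$ and $p\neq2$.

If $p\geq5$ in Case 2 or 3, wild inertia acts on $\g$ through a maximal torus. Then $\Sw_\infty(\g)\leq6/8$, contradicting (\ref{euler}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
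It suffices to see that $\g$ is not standard. For $p=2$, Katz \cite{K5} proves that the Kloosterman sheaf with characters $0,\pm\alpha,\pm\beta,\pm(\alpha+\beta)$ has monodromy inside $G_2$. This covers the first two types.

For the other two, write $\Kl_b$ for the rank $b$ Kloosterman sheaf with trivial characters. Wild inertia at $\infty$ is irreducible on $\Kl_p$ \cite[1.14]{K1}. A lisse sheaf on $\Gm$ which is tame at $0$ and totally wild at $\infty$ with Swan conductor $1$ is a translate of a Kloosterman sheaf \cite[8.7.1]{K1}.

Let $p=3$. As $\Kl_3(-u)$ is dual to $\Kl_3(u)$, the sheaf $\mathrm{End}^0\Kl_3(u)$ descends to the line $z=u^2$. There it is totally wild at $\infty$ with breaks at most $1/6$, so its Swan conductor is $1$. At $0$ it has blocks $(5,3)$ with characters of order at most $2$. Up to a translation and a twist it is therefore $\Kl_{(1,1,2,2,2)}$.

Let $p=2$. The sheaf $\bigotimes_{i=0}^2\Kl_2(\zeta_3^iu)$ descends to $z=u^3$ by tensor induction. At $0$ it has blocks $(4,2,2)$, with eigenvalues proportional to $1,\zeta_3,\zeta_3^2$. By the criterion just quoted, $\mathrm{End}^0\Kl_2$ is a translate of $\Kl_3$. So the wild characters of the three adjoint factors are the $\Lp(\zeta(cu)^{1/3})$, for a constant $c$ and $\zeta\in\mu_9$. Since $\mu_9$ spans $\mathbb F_{64}$, wild inertia maps onto the product of its three projective images $(\Z/2)^2$. The tensor product is thus totally wild, again with breaks at most $1/6$. Up to a translation and a twist it is $\Kl_{(1,1,3,3)}$.
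\end{proof}

\section{Local Fourier transformation and the monodromy along a facet}

The positive subsets are the supports of the faces of the cone of nonnegative relations among the $w_j$. A \emph{facet} of $A$ is a maximal proper positive subset $S$. Let $J$ be its complement and $s=|J|$. The restrictions to $J$ of the integer relations are the multiples of one vector $a=(a_j)_{j\in J}$ with positive entries. Put
$$w=\sum_{j\in J}a_jw_j\in\Z S,\qquad m=|B(a)|.$$
Then $\Z^n=(\Z S\oplus\Z^J)/\Z(w,-a)$ and $n=n_S+s-1$. If $S$ is nonempty and indecomposable, $A$ is indecomposable exactly when $w\neq0$.

Suppose $A$ is indecomposable. Then each nonempty indecomposable positive $S_0\neq A$ is a facet of an indecomposable positive subset. Indeed, the positive sets having $S_0$ as a facet supply all relations modulo those of $S_0$, and $A$ would split if they all had $w=0$. So $S_0$ is joined to $A$ by a \emph{chain} of indecomposable positive sets, each a facet of the next.

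In this section $S$ is a nonempty facet and $w\neq0$. Summation over the fibres of $\T^n\to\T_S$ gives
$$\Hyp(x;1)=\pm\sum_{t\in\T_S}\psi(f_S(t))\,\Kl_a(zt^w),\qquad z=\prod_{j\in J}x_j^{a_j}.$$
Accordingly $V$ descends to the variables $(x_S,z)$, with the same Lie algebra. Let $K$ be the perfect closure of $k(x_S)$. We regard $V$ as a representation of the absolute Galois group $\Gamma$ of $K((z))$. Let $I$ be the inertia group, and $\nu_J$ the logarithm of the unipotent part of its action.

Write $w=ew'$ with $e>0$ and $w'$ primitive in $\Z S$. On $\mathbb G_{m,K}$ put $P=R(t^{-w'})_!\Lp(f_S)[n_S]$. It is perverse, since the Fourier transform of its extension by zero is a generic fibre of the GKZ sheaf of $S\cup\{-w'\}$. Let $F[1]$ be its generic fibre and $F_0$ the local representation at $0$. By Lemma \ref{unit}, $F$ has level $n_S-1$. Moreover $V[1]$ is the convolution of $[e]_\ast P$ and $\Kl_a[1]$.

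\begin{proposition}\label{local}
(i) $F$ is totally wild at $0$ and $\infty$, and $\chi_c(\Gm,P)=r_S$.

(ii) Up to constant twists, the tame part of $V$ has composition factors $\K_\beta\otimes V_S(\beta w)$, $\beta\in B(a)$. In particular $r\geq mr_S$. The wild part is obtained from $[e]_\ast F_0$ by successive local Fourier transformations, inversions, translations and Kummer twists.

(iii) On the $I$-unipotent part $\mathcal T$ of $V$, the operator $\nu_J$ has kernel $V_S$ and all its Jordan blocks have size $s$.
\end{proposition}

\begin{proof}
(i) We have $R\Gamma_c(\Gm,P\otimes\K_\beta)=V_S(-\beta w')$. By (F1) this injects into $H^0(\Gm,P\otimes\K_\beta)$. Hence the sum of the inertia invariants of $F\otimes\K_\beta$ at $0$ and at $\infty$ is a quotient of $H^{-1}(\Gm,P\otimes\K_\beta)$. This last space embeds in each of the two summands, so both vanish.

(ii) Convolve with the $\Lp\otimes\K_\beta$ one at a time, as in \cite[Chapter 8]{K2}. Let $Q$ be perverse on $\Gm$ with $R\Gamma_c(Q)$ concentrated in degree $0$. Convolution with $\Lp[1]$ is inversion followed by the Fourier transformation. By \cite[2.3.2, 2.4.2]{L}, the local representation of the result at $0$ is an extension of $\mathcal F^{(\infty,0)}(\mathrm{inv}^\ast Q_0)$ by $H^0_c(\Gm,Q)$. The exact functor $\mathcal F^{(\infty,0)}$ kills the part with breaks $\geq1$. On the rest it is an equivalence, which respects Kummer characters and total wildness \cite[2.4.3, 2.5.3]{L}. After twisting by $\K_\beta$, we see that the step indexed by $\beta$ adds the single tame factor $\K_\beta\otimes V_S(\beta w)$.

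(iii) The character $0$ occurs $s$ times in $B(a)$. Using it in the last step shows that $V_S\subset V^I$, with no constant twist. It has weight $n-s+1$, and $V$ is pure of weight $n$. By \cite[1.8.4]{D}, it is the kernel of $\nu_J$ on $r_S$ blocks of size $s$. These fill $\mathcal T$.
\end{proof}

A simplex of $S$ will mean a simplex in the span of $S$.

\begin{lemma}\label{nu}
Let $S$ be indecomposable. Some flag valuation of $k(x_S)$ has a monodromy operator $\nu$ with $\nu^{n_S}\neq0$ on $V_S$. It can be chosen with the following property.

(a) If $S$ has no simplex, then $\nu$ has rank at least $2n_S-2$ on $V_S$.

(b) If $C$ is a given simplex of $S$, and $\chi'\in\Z C\otimes X$ maps to $\chi\in\Z S\otimes X$, then $V_C(\chi')$ with its nilpotent monodromy at $0$ is a direct summand of $(V_S(\chi),\nu)$.
\end{lemma}

\begin{proof}
Join a minimal nonempty positive subset $C$ to $S$ by a chain, and compose the corresponding valuations. On $V_C$ there is a block of size $n_C+1$. At each step, lift the operator already found and add a general multiple of the new $\nu_J$. By Proposition \ref{local} (iii) and semicontinuity, the powers of the result have at least the ranks they have on the tensor product of the old operator with a block of size $s$. This gives a block of size $n_S+1$.

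In case (a), the last step with $s\geq2$ gives the tensor product of two nontrivial blocks, which contains blocks of sizes $n_S+1$ and $n_S-1$. In case (b) all steps have $s=1$. By (F2) the inertia invariants at each step are pure of weight $n_S$. They are therefore the whole unipotent part, which is a direct summand.
\end{proof}

Consider the semisimplification of $V\oplus[e]_\ast F_0$ under a small open subgroup of $\Gamma$. It is a representation of the Galois group of a finite extension of $K$. Its geometric Lie algebra $\mathfrak h$ is semisimple and maps onto $\g_S$. Let $\s$ be the ideal of $\mathfrak h$ which maps isomorphically onto $\g_S$. By Levi's theorem we lift $\s$ to the geometric Lie algebra of $\Gamma$. It thereby becomes a subalgebra of $\g$, commuting with $I$.

Call $S$ \emph{bad} if $\s$ acts nontrivially on a factor $V_S(\beta w)$ with $\beta w\neq0$, and \emph{good} otherwise. For $\fso_4=\fsl_2\oplus\fsl_2$ we write $\mathbf 2,\mathbf 2'$ for the half-spin representations and $\mathbf 4=\mathbf 2\otimes\mathbf 2'$.

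\begin{proposition}\label{levi}
Suppose $S$ is indecomposable and $\g_S$ is standard.

(i) $\s$ acts trivially on the wild part of $V$.

(ii) If $S$ is bad, then $p$ is odd and $n_S=2$. Moreover $S$ has a simplex, and each simplex $C$ of $S$ has type $(1,1,2)$ and satisfies $\Z C[1/p]=\Z S[1/p]$. Only one nonzero character $\chi=\beta w$ is affected, and if $S=C$ then $V_S(\chi)=\mathbf 2\oplus\mathbf 2'$.

(iii) If $\s=\fso_4$, then $n_S=2$ and $\Gamma$ interchanges the two simple factors of $\s$.
\end{proposition}

\begin{proof}
Put $d=n_S$. If $d=2$, then $S$ has a simplex: otherwise its columns would lie on two lines, and it would be decomposable.

We first show that \emph{if $S$ has a simplex $C$ and $\g_S=\fso_{d+2}$, then the geometric monodromy of $V_S$ contains an element of determinant $-1$.} If $r_C=d+2$, then $C$ has type $(1,\ldots,1,2)$, and the monodromy of $V_C$ at $0$ is such an element. Otherwise $r_C=d+1$. At one step of a chain from $C$ to $S$ the rank then increases by one. By Proposition \ref{local} the increase is a wild self-dual character, which provides a reflection. This proves the claim. It also proves (iii): for $\g_S=\fso_4$ the integer $d$ is even by Proposition \ref{dual}, and $d+1\leq4$.

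Take $\nu$ from Lemma \ref{nu}, and let $\nu_\s$ be its component in the ideal $\s$ of $\mathfrak h$. It lies in the closure of the orbit of $\nu$, so $\rk\nu_\s^i\leq\rk\nu^i$ in every representation. By Lemma \ref{flag},
\begin{equation}\label{bounds}
\nu^d=0\ \text{ and }\ \rk\nu^{d-1}\leq1\ \text{ on }F_0,\qquad \nu^d=0\ \text{ on }V_S(\chi)\text{ for }\chi\neq0.
\end{equation}
For the last assertion, note that $V_S\oplus V_S(\chi)$ is a summand of the cohomology of $\Lp(f_S)$ on an isogenous torus, and so has level $d$.

Let $W$ be a nontrivial irreducible $\s$-module killed by $\nu_\s^d$. Complete $\nu_\s$ to an $\fsl_2$-triple, whose semisimple element $H$ has eigenvalues $h_1\geq h_2\geq\cdots$ on $V_S$. These include $d,d-2,\ldots,-d$. Every fundamental weight other than a spin weight is at least $h_1=d$ on $H$. So $\s$ is orthogonal and $d$ is even. Since $H$ has the eigenvalue $0$, each spin weight takes the value $\frac12\sum_{h_i>0}h_i$. This is at least $d(d+2)/8$, and any further nontrivial block increases it by at least one, because blocks of even size come in pairs. We conclude:

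\smallskip
$(\ast)$ \emph{$d\in\{2,4\}$, the blocks of $\nu$ on $V_S$ are $(d+1,1,\ldots,1)$, and $W$ is a spin or half-spin representation on which all blocks of $\nu_\s$ have size $d$.}

\smallskip\noindent In this situation $S$ has a simplex, by Lemma \ref{nu} (a).

(i) After a finite extension of $K$, the composition factors of $[e]_\ast F_0$ have the form $\rho\otimes E$, with $\rho$ irreducible under inertia and $E$ a Galois representation of $K$. The local Fourier transformation takes $\rho\otimes E$ to $\rho'\otimes E$, with $\rho'$ zero or irreducible under inertia. In both, $\s$ acts through $E$. So it is enough to show that $\s$ acts trivially on $F_0$.

Suppose not. By (\ref{bounds}) and $(\ast)$, $F_0$ has exactly one nontrivial constituent $W$, and $\dim W=d$. Thus $r_S$ is $d+1$ or $d+2$. In the second case an element of determinant $-1$ takes $W$ to the other half-spin representation, contradicting uniqueness.

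Let $r_S=d+1$. As $W$ has multiplicity one, inertia acts on it by a character, and this character is wild. So $\Sw_0F\geq d$, while $\Sw_\infty F\geq1$. Since $\chi_c(P)=d+1$, both are equalities, $P$ is lisse, and $F$ has rank $d$ with scalar monodromy at $0$. Now $\mathrm{End}\,F$ is lisse on $\A^1$ with breaks at most $1/d<1$, hence geometrically constant. But $F$ is irreducible at $\infty$ and has rank at least $2$, a contradiction.

(ii) Suppose $\s$ acts nontrivially on $V_S(\chi)$, $\chi\neq0$. This sheaf is irreducible, so all its $\s$-constituents are nontrivial. By (\ref{bounds}) and $(\ast)$, all blocks of $\nu$ on it have size $d$. Choose $\nu$ as in Lemma \ref{nu} (b) for a simplex $C$ with relation $(c_j)$. Let $\chi'=\sum_{j\in C}\rho_jw_j$ map to $\chi$. Then $V_C(\chi')$ is a Kloosterman sheaf whose characters form the $d+1$ cosets $\{\beta\mid c_j\beta=\rho_j\}$. Each of its characters lies in exactly $d$ of them.

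Since $V_C$ has a single nontrivial block, the entries of the type of $C$ are pairwise coprime. So two cosets share at most one character. If $d=4$, two characters would share three cosets. There is then a single character, lying in all five cosets, which is absurd.

So $d=2$ and each coset has at most two elements. The total number of elements is even, so the type is $(1,1,2)$ and $p$ is odd. The cosets are $\{\beta\}$, $\{\beta+\frac12\}$ and $\{\beta,\beta+\frac12\}$, which determines $\chi'$. Hence $\chi$ is unique and has only one preimage, which means that $\Z C[1/p]=\Z S[1/p]$. The last assertion follows from $(\ast)$ and (iii).
\end{proof}

\section{Proof of Theorem \ref{main} (ii)-(iii)}

We use Kostant's theorem \cite[Theorem 1.2]{K2}: an irreducible semisimple subalgebra of $\mathfrak{gl}_r$ containing $\mathrm{diag}(1,-1,0,\ldots,0)$ is standard. We also need the following consequence of the classification.

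\begin{lemma}\label{lie}
Let $\g\subset\mathfrak{gl}(V)$ be irreducible and semisimple, and let $Y\in\g$ be nonzero with $Y^2=0$. Then $Y$ lies in one simple ideal. If $\g$ is simple and not standard, one of the following holds.

(a) $V$ is a spin or half-spin representation of $\fso_l$, where $l=7$ or $l\geq9$.

(b) $Y$ is a long root element, and $V$ is $\Lambda^i$ for $\fsl_l$ $(l\geq5$, $2\leq i\leq l-2)$, the primitive part of $\Lambda^i$ for $\fsp_{2l}$ $(l\geq3$, $2\leq i\leq l)$, or a smallest representation of $G_2$, $F_4$, $E_6$ or $E_7$. Given two orthogonal long roots, some weight of $V$ is orthogonal to neither, and some weight is orthogonal to exactly one.
\end{lemma}

\begin{proof}
An operator $Y_1\otimes1+1\otimes Y_2$ with nonzero nilpotent $Y_i$ has nonzero square. Let $\g$ be simple. The closure of the orbit of $Y$ contains the long root elements. So the highest weight takes the value $1$ on the coroot of the highest root, which gives the list. In the representations (b), the next-to-minimal nilpotent orbit has nonzero square. It lies in the closure of every nonzero non-minimal orbit \cite{CM}. The last assertion is read off from the weights.
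\end{proof}

\begin{lemma}\label{bad}
Let $S$ be a bad facet which is a simplex in its span, with $\g_S$ standard. Suppose that $s=1$, or that $s=2$, $m\leq3$ and $\g$ is simple. Then $\g$ is standard.
\end{lemma}

\begin{proof}
If $s=1$, the map $\beta\mapsto\beta w$ is injective on $B(a)$, because $\Z^n$ is torsion free. So in both cases Proposition \ref{levi} gives
$$V=\mathbf 4^{\oplus s}\oplus\mathbf 2\oplus\mathbf 2'\oplus(\text{trivial}).$$
Suppose $\g$ is not standard. If it is not simple, the multiplicities force $V=(\mathbf 2\oplus\mathbf 1)\otimes(\mathbf 2'\oplus\mathbf 1)$ and $\g=\fsl_3^2$. If it is simple, the Dynkin index of $V$ divides the index $2s+1$ of its restriction to either $\fsl_2$. By Lemma \ref{lie}, $V$ is $\Lambda^2$ for $\fsl_5$ (with $s=1$), or $\Lambda^2$ for $\fsl_7$ or the primitive $\Lambda^3$ for $\fsp_6$ (with $s=2$). The second contains $\mathbf 2$ three times and is excluded.

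In the three remaining cases the trivial part has dimension $1$ or $2$. Tame factors have dimension $4$, so it is the wild part. Wild inertia thus gives $\gamma\neq1$ of odd order with $\rk(\gamma-1)\leq2$. It acts on $\g$ by a nontrivial inner automorphism, so some root of a maximal torus is nontrivial on it. In these three representations every root is the difference of at least three disjoint pairs of weights. Hence $\rk(\gamma-1)\geq3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Let $C$ be a non-exceptional simplex. We induct on $N$, starting from Proposition \ref{base}. Deleting a column outside $C$ gives an indecomposable facet $S$ with $s=1$ and $\g_S$ standard. If $S$ is good, then $\s$ acts on $V$ as $V_S\oplus(\text{trivial})$, and Kostant's theorem applies.

If $\Z C[1/p]=\Z[1/p]^n$, then $m=1$ and $S$ is good. If not, and $N\geq n+3$, choose $S$ to contain a column outside $\Z C[1/p]$. It is good by Proposition \ref{levi} (ii). In the remaining case $S=C$, and it is either good or covered by Lemma \ref{bad}.
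\end{proof}

We turn to (ii). Let $p\geq5$ and let $A$ be an indecomposable counterexample with $N$ minimal. By (iii) it has no simplex, so $n\geq3$ and $N\geq n+2$. For every indecomposable facet $S$, the algebra $\g_S$ is standard. \emph{Every such facet has $s\geq2$}: one with $s=1$ would have $n_S\geq3$, hence be good, and Kostant's theorem would apply.

\begin{lemma}\label{two}
There are two indecomposable facets $S\neq S'$ of $A$ with a common facet $S^\ast$ which is empty or indecomposable.
\end{lemma}

\begin{proof}
Take the end $S^\ast\subset S\subset A$ of a chain starting at a minimal nonempty positive set, with $S^\ast=\emptyset$ if $N=n+2$. Let $S'$ be the other facet containing $S^\ast$. Write $A=S^\ast\sqcup J\sqcup D\sqcup J'$, where $J,J'$ are the complements of $S,S'$.

If $S'$ is decomposable, then $S^\ast\neq\emptyset$ and $J\cup D$ is positive. Choose a minimal positive subset of $S$ meeting $D\cup J'$; it contains $D\cup J'$. Join it to $S$ by a chain, and replace $S^\ast$ by the last term before $S$. Then $S^\ast\cup J$ is positive, so it is a facet. It is indecomposable because $w\neq0$.
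\end{proof}

Fix such facets, write $A=S^\ast\sqcup J\sqcup D\sqcup J'$ as above, and use primes for the objects attached to $S'$. The relation which joins $S^\ast$ to $S'$ restricts on $J$ to a multiple of $a$. Also $D\neq\emptyset$ if $S^\ast=\emptyset$, and $r_{S^\ast}\geq2$ otherwise. So \S2 and Proposition \ref{local} (ii) give
\begin{equation}\label{ineq}
m<r_{S'},\qquad m'<r_S.
\end{equation}
We have $n_S=n_{S^\ast}+|D\cup J'|-1\geq2$. \emph{If $n_S=2$, then $S^\ast=\emptyset$, $|D|=1$ and $|J'|=2$.} For otherwise $S^\ast$ spans a line and $D=\emptyset$. Deleting a column of $S^\ast$ which points in the direction of $w$ would then give an indecomposable facet with $s=1$.

The next lemma links the two facets. Let $x$ be a general closed point of $\A^{S^\ast}$, and let $U_x$ be the preimage of $U$ in the strict henselization of $\A^N$ at $x$. We choose the base points for both facets in $U_x$.

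\begin{lemma}\label{log}
There are $\lambda\in V_S$ and a nonzero $\sigma\in V_S\cap V_{S'}$ with $\nu_{J'}\lambda=\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma\in H^n_c(\T^n,\Lp(f_x))$ be the Frobenius eigenvector of slope $0$, with eigenvalue $\alpha$. By (F2) it lies in $V_{S^\ast}$, and it defines a section of $V$ on $U_x$ lying in $V_S\cap V_{S'}$. For $i\notin S^\ast$, let $\kappa_i\in H^1(U_x,V)$ be the product of $\sigma$ and the Kummer class of $x_i$. Frobenius multiplies it by $q\alpha$.

We claim that $\kappa_i$ vanishes on the inertia group of every divisor. Only the group $I_i$ of $x_i=0$ matters, and we must show that $\sigma$ maps to zero in the coinvariants $V_{I_i}$. The columns other than $w_i$ do not span $\mathbb R^n$ positively, for they would form a third facet containing $S^\ast$. So some cocharacter $\omega\neq0$ is nonnegative on them.

For a closed point $y$ with $y_i=0$, put $y_0=\lim_{u\to0}\omega(u)y$. By (F3), $H^n_c$ at $y_0$ injects into $H^n_c$ at $y$. The former has weights less than $n$, since $f_{y_0}$ is $\omega$-invariant, and it contains the slope $0$. The image of $V^{I_i}\to V_{I_i}$ is pure of weight $n$, so all its slopes are positive. Lemma \ref{flag}, for a valuation centred at $x$, proves the claim.

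As $\Hyp(1)$ is an intermediate extension, the claim says that $\kappa_i$ lies in the subspace
$$\mathcal H^{1-N}(\Hyp(1))_x=H^{n+1}_c(\T^n,\Lp(f_x))\subset H^1(U_x,V).$$
By (F2) and Lemma \ref{unit}, the eigenvalue $q\alpha$ has multiplicity $n-n_{S^\ast}$ there. There are $n-n_{S^\ast}+2$ classes $\kappa_i$, so they satisfy at least two independent relations $\sum b_i\kappa_i=0$.

Each relation gives a vector $\lambda\in V$ with $\gamma\lambda=\lambda+t_b(\gamma)\sigma$ for $\gamma\in\pi_1(U_x)$, where $t_b$ is the Kummer character of $\prod x_i^{b_i}$. Now $V$ descends to the quotient of $\T^N$ by the subtorus $\T^\ast\subset\T^n$ fixing $\A^{S^\ast}$. In the inertia group of a monomial valuation in the $x_i$, $i\notin S^\ast$, each cocharacter of $\T^\ast$ is therefore represented by an element acting trivially on $V$. The character $t_b$ kills these elements, so $\sum b_iw_i$ lies in the span of $S^\ast$. The vectors $b$ with this property form a plane. Hence every one of them is a relation.

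Choose such a $b$ which is zero on $J$ and positive on $D\cup J'$. Then $\lambda$ is a section of $V$ near the generic point of $\A^S$, so it lies in $\bigoplus_\chi V_S(\chi)$ by (F2). Take a finite subgroup of the pointwise stabilizer of $\A^S$ in $\T^n$ which meets every component. It fixes $\sigma$ and $t_b$, so averaging over it puts $\lambda$ in $V_S$. Finally $\nu_{J'}\lambda$ is a nonzero multiple of $\sigma$.
\end{proof}

\begin{lemma}\label{simple}
The algebra $\g$ is simple.
\end{lemma}

\begin{proof}
Let $\fa$ be the smallest ideal containing $\s$. Write $V=V_1\otimes V_2$, with $\fa$ irreducible on $V_1$ and trivial on $V_2$. Define $\fa',V_1',V_2'$ likewise. The $\s$-module $V_S$ occurs in $V$ at least twice and at most $m$ times, so $\dim V_2\leq m$. By (\ref{ineq}), $\fa\cap\fa'\neq0$.

\emph{Step 1: $\fa=\fa'$.} Since $p$ is odd, an even simplex in the plane has rank at least $4$, so $\s\neq\fso_3$. Each simple factor of $\s$ thus contains an element of square zero. By Lemma \ref{lie}, $\fa$ is simple unless $\s=\fso_4$, and there is nothing to prove if $\fa$ and $\fa'$ are both simple.

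Suppose $\fa$ has two factors. Then $m'\leq3$. By Proposition \ref{levi} (iii), $V_1=W\otimes W'$, where $W$ and $W'$ are interchanged by $\Gamma$. If $\mathbf 2$ occurs $c$ times in $W$, then $2\leq c^2\dim V_2\leq m$. Were $\fa'$ simple, we would get $2c\dim V_2\leq\dim V_2'\leq3$, which is incompatible with this. So $\fa'$ also has two factors. Then $m\leq3$, $c=1$ and $\dim V_2\geq2$.

Suppose further that $\fa\neq\fa'$. Then $V$ is a product of three factors of the same dimension, $2$ or $3$. Dimension $3$ would give three copies of $\mathbf 4$ as well as copies of $\mathbf 2$, contrary to $m\leq3$. So $\g=\fsl_2^3$, $r=8$ and $m=m'=2$. Both facets are then simplices of type $(1,1,2)$, with the entry $2$ on their common column. Up to radicial maps, the sum is
$$\sum_u\psi(xu)\,\Kl_2(y/u^2)\,\Kl_2(y'/u^2).$$
By stationary phase \cite[2.3.3]{L}, the wild characters at $x=\infty$ are the $\Lp(\xi\sqrt x)$ with $\xi\in\mu_4\xi_+\cup\mu_4\xi_-$, where $\xi_\pm^2=8(\sqrt y\pm\sqrt{y'})$. As $p\geq5$, wild inertia lies in a maximal torus up to scalars. So these eight values are the vertices of a parallelepiped, and each edge vector occurs four times as a difference. Some edge joins $\mu_4\xi_+$ to $\mu_4\xi_-$. But $\xi_+$ and $\xi_-$ are linearly independent over $\bar k$, so that difference occurs only twice. Hence $\fa=\fa'$. We have also seen that $\dim V_2\geq2$ if $\fa$ is not simple.

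\emph{Step 2: $\dim V_2=1$.} Suppose not. The group $\Gamma$ normalizes $\fa$, so it acts by tensor products. Write $\mathrm{Hom}_\s(V_S,V)=M\otimes V_2$. By Proposition \ref{local} (iii), a generator of tame inertia has on this space a single Jordan block with eigenvalue $1$. That block is therefore $M_0\otimes E$, for generalized eigenspaces $M_0\subset M$ and $E\subset V_2$, one of which is a line.

Take a Frobenius element $\Phi\in\Gamma$ for the valuation of Lemma \ref{nu}. By Lemma \ref{flag} for $V$ and $V^\vee(-n)$, its extreme slopes $0$ and $n$ are simple. Both occur in $\mathcal T$. So the two extreme eigenlines of $\Phi$ on $V_2$ are distinct and lie in $E$. Hence $M_0$ is a line, and
$$\mathcal T=V_S\otimes E,\qquad \ker(\nu_J|\mathcal T)=V_S\otimes v$$
for a vector $v\in E$. Here $V_S$ is a direct summand of $V_1$ for the action of $\nu_J$, and $\nu_J$ is zero on it. The same holds for $S'$.

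The vectors of Lemma \ref{log} are thus $\lambda=\lambda_1\otimes v$ and $\sigma=\sigma_1\otimes v$, with $\sigma_1$ in the summand $V_{S'}$ of $V_1$. The nilpotent operator $\nu_{J'}$ kills $\sigma$, so it kills $v$. Therefore $\nu_{J'}\lambda_1=\sigma_1$. This is impossible, since $\sigma_1$ is a nonzero vector of a direct summand on which $\nu_{J'}$ vanishes.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main} (ii)]
If both facets are bad, they are simplices of type $(1,1,2)$. Then $s=2$ and $m\leq3$, and $\g$ is standard by Lemma \ref{bad}. So one facet is good. Since a bad facet has rank $4$, we may name them so that $S$ is good and $r_S=4$ implies $r_{S'}=4$. As an $\s$-module, $V$ is a sum of copies of $V_S$ and a trivial module, and $r_S\geq3$. Apply Lemma \ref{lie}.

In case (b), the long root vectors of $\s$ are long root vectors of $\g$. If $\s$ is $\fsl$ or $\fsp$ with $r_S\geq4$, it has two orthogonal long roots such that every weight is orthogonal to one of them. If $\s$ is orthogonal, the roots $e_1\pm e_2$ are orthogonal to the same weights. Both contradict the lemma. If $\s=\fsl_3$, the form $\mathrm{Tr}(Y^3|V)$ is nonzero, so $\g=\fsl_l$. But then $\Lambda^i$ contains both $V_S$ and its dual, again a contradiction.

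In case (a), the cubic form vanishes, so $\s$ is symplectic or orthogonal. It contains $H_1=\mathrm{diag}(1,-1,0,0,\ldots)$ and $H_2=\mathrm{diag}(0,0,1,-1,0,\ldots)$. Regard them as linear forms in the usual coordinates $u_i$ on the weight space of $\g$. Their product vanishes on all the weights $(\pm\frac12,\ldots,\pm\frac12)$ of $V$. So it is a diagonal quadratic form of trace zero and rank two, that is, a multiple of some $u_i^2-u_j^2$. In particular no weight is killed by both $H_1$ and $H_2$.

It follows that $r_S=4$ and that the trivial part is zero. By (\ref{ineq}) we get $r\leq12$, so $\g=\fso_7$ and $r=8$. The centralizer of $\s$ in $\g$ is reductive and contains $\nu_J\neq0$. So $\fso_7$ contains $\s\oplus\fsl_2$, acting on $V$ as the tensor product of $V_S$ and a plane. For $\s=\fso_4$ this representation is symplectic, whereas $V$ is orthogonal. For $\s=\fsp_4$ the algebra $\s\oplus\fsl_2$ has no faithful orthogonal representation of dimension $7$. So there is no counterexample.
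\end{proof}

\end{document}
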